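\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\MSO}{\mathrm{MSO}}
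\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\ksp}{\mathrm{ksp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title{An Anderson--Brown--Peterson splitting for every Spin$^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cobordism spectra MSpin, MSpin$^c$, and MSpin$^h$ are the first three members of a sequence MSpin$^k$. Each of the three is known to split at 2 into $K$-theory spectra and Eilenberg--Mac Lane spectra. We split MSpin$^k$ for every $k$. This determines all Spin$^k$ cobordism groups and shows that $K$-theory numbers and Stiefel--Whitney numbers are complete invariants of Spin$^k$ cobordism. More generally, we split spin cobordism twisted by an arbitrary virtual bundle over $\BSO(k)$ or $\BO(k)$. We also show that these results do not extend to all compact connected Lie groups.
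\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Anderson, Brown, and Peterson reduced $\Spin$ and $\Spin^c$ cobordism to $K$-theory and mod 2 homology by splitting the corresponding Thom spectra at the prime 2 \cite{ABP67}. Buchanan--McKean \cite{BM23} and Mills \cite{Mil23} did the same for $\Spin^h$ cobordism. These theories are the cases $k=1,2,3$ of the family with structure groups
\[\Spin^k(n):=\Spin(n)\times_{\{\pm1\}}\Spin(k),\]
studied by Albanese--Milivojevi\'c \cite{AM21}. The purpose of this article is to split $\MSpin^k$ for all $k$.

Write $H:=H\Z/2$. For $n\in\Z$, define connective covers
\[\ko[n]:=\begin{cases}\KO\langle4n\rangle&n\text{ even},\\ \KO\langle4n-2\rangle&n\text{ odd},\end{cases}\qquad\ksp[n]:=\Sigma^4\ko[n-1].\]
Given a $\ko$-module $M$, let $M_\red$ be what remains after all suspensions of $H$ are split off, and let $M^{(s)}$ be the $s^\text{th}$ Adams cover (Section~\ref{sec:modules}). Let $\Part_1$ be the set of partitions with no part equal to 1, and let $\Part^m$ be the set of partitions whose parts are at most $m$. Both sets contain the empty partition. In Section~\ref{sec:euler}, we define a finite spectrum $R_k$ whose mod 2 cohomology has one class in each of the degrees $0,2,3,\ldots,k$.

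\begin{thm}\label{thm:main}
Let $k\geq1$ and $m=\lfloor k/2\rfloor$, and set $K(k,n):=(\ko[n]\wedge R_k)_\red$. There is a set of classes $Z\subset H^*(\MSpin^k;\Z/2)$ and a $2$-local equivalence
\[\MSpin^k\simeq\bigvee_{I\in\Part_1,\ J\in\Part^m}K(k,|I|+|J|)\ \vee\ \bigvee_{z\in Z}\Sigma^{\deg z}H.\]
The summands are as follows.
\begin{enumerate}[(i)]
\item If $k\equiv\pm1\pmod8$, then $K(k,n)\simeq\ko[n]^{(m)}$. If $k\equiv\pm3\pmod8$, then $K(k,n)\simeq\ksp[n]^{(m)}$.
\item If $k\equiv0\pmod4$, then $K(k,n)\simeq K(k-1,n)\vee\Sigma^k\ko[n]$.
\item If $k\equiv2\pmod4$, then $\pi_*K(k,n)$ is $\Z_{(2)}$ in degrees $4n+4j$ and $4n+k+4j$ for $j\geq0$, and is zero otherwise. Moreover, $K(2,n)\simeq\Sigma^{4n}\ku$.
\end{enumerate}
\end{thm}

When $m=1$, a pair $(I,J)$ is the same as an arbitrary partition. The spectrum $K(3,n)$ is $\ksp\langle4n\rangle$ for $n$ even and $\Sigma^{4n}F$ for $n$ odd, where $F$ is the fiber of $\ko\to H$. The case $k=3$ is therefore \cite[Theorem 1.1]{BM23}, and the cases $k=1,2$ are the splittings of \cite{ABP67}. We use the case $k=1$ as input.

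The main construction is a class $\varphi:\Sigma^{-k}\MSO(k)\to\ko\wedge R_k$, obtained from a twisted Euler class. It plays the role of the Atiyah--Bott--Shapiro map for all $k$ at once. Multiplying $\varphi$ by $\KO$-Pontryagin classes produces characteristic numbers $\pi^{I,J}$ with values in $\KO_*(R_k)$.

\begin{thm}\label{thm:numbers}
Two closed $\Spin^k$ manifolds are cobordant if and only if they have the same numbers $\pi^{I,J}$ and the same mixed Stiefel--Whitney numbers of the tangent bundle and the auxiliary rank $k$ bundle.
\end{thm}

The spectrum $\MSpin^k$ is spin cobordism twisted by one particular bundle over $\BSO(k)$. Our last theorem allows any twist, oriented or not. Let $V$ be the universal bundle over $B=\BSO(k)$ or $\BO(k)$, and let $L=\det V$. Define an oriented bundle $W$ of rank $2m+1$ by $W=V\otimes L$ if $k=2m+1$ and $W=V\oplus L$ if $k=2m$. Every virtual bundle of rank zero over $B$ differs by a spin bundle from
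\begin{equation}\label{eq:twist}
a(W-2m-1)+b(L-1)
\end{equation}
for some $a\in\{0,1\}$ and $b\in\Z/4$. Write $P_b:=(\RP^\infty)^{b(L-1)}$, and for $m\geq1$ set
\begin{equation}\label{eq:Nb}
N_0:=\ko\wedge R_{2m+1},\quad N_1:=\Sigma^{2m}\ko,\quad N_2:=(\ko\wedge R_{2m-1})^{(1)},\quad N_3:=\Sigma^{-2m}\ko[m].
\end{equation}

\begin{thm}\label{thm:twists}
Let $\xi$ be any virtual bundle of rank zero over $B=\BSO(k)$ or $\BO(k)$, and let $N,N'$ be the $\ko$-modules in Table~\ref{table:twists}. Then $\MSpin\wedge B^\xi$ is $2$-locally the wedge of suspensions of $H$ and
\[\bigvee_{I\in\Part_1,\,J\in\Part^m}(\ko[|I|+|J|]\wedge_\ko N)_\red\ \vee\bigvee_{I\in\Part_1,\,J\in\Part^{m-1}}(\ko[|I|+|J|]\wedge_\ko N')_\red.\]
The same description holds for the $\ko$-module $\ko\wedge B^\xi$, with $I$ restricted to the empty partition.
\end{thm}

\begin{table}[ht]
\caption{The modules in Theorem~\ref{thm:twists}. The second wedge is omitted when $N'=0$.}\label{table:twists}
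\begin{tabular}{lcll}
\toprule
$B$&$a$&$N$&$N'$\\
\midrule
$\BSO(k)$&1&$\ko\wedge R_k$&0\\
$\BSO(2m+1)$&0&$\ko$&0\\
$\BSO(2m)$&0&$\Sigma^{2m}\ko\wedge R_{2m}$&$\ko$\\
$\BO(2m+1)$&1&$\ko\wedge R_{2m+1}\wedge P_b$&0\\
$\BO(2m+1)$&0&$\ko\wedge P_b$&0\\
$\BO(2m)$&1&$N_b$&0\\
$\BO(2m)$&0&$\Sigma^{2m}N_{b-1}$&$\ko\wedge P_b$\\
\bottomrule
\end{tabular}
\end{table}

One might hope to replace the orthogonal groups by arbitrary compact connected Lie groups. Proposition~\ref{prop:fail} shows that this is impossible.

\begin{rem}
Besides \cite{ABP67,BM23,Mil23}, the closest earlier results are the following. The twists $\pm V$ over $\BO(1)$ give pin cobordism, which was computed in \cite{ABP69,KT90}. Freed--Hopkins \cite{FH21} studied the twists $\pm V$ over $\BO(k)$ for $k\leq3$, and they used Margolis homology to decompose $H^*\MSO(3)$. Splittings for $\pm V$ over $\BO(2)$ and $\BO(3)$ are stated in \cite[Theorem 6.31]{DKS26}. In complex $K$-theory, Wilson--Yan \cite{WY12} split $\ku\wedge\BO(k)$, and Wu \cite{Wu18} split $\ku\wedge\BSO(2m+1)$. Tsai \cite{Tsa19} treated $\ku\wedge\BSO(2m)$, leaving the summand $\ku\wedge\MSO(2m)$ undecomposed. For $k\geq4$, the only computations of $\Spin^k$ cobordism that we know of are in low degrees, for example those of Wan--Wang \cite{WW19}.
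\end{rem}

\subsection{Outline}
\begin{itemize}
\item Sections~\ref{sec:facts} and~\ref{sec:abp} collect background on $\ko$-modules and on the splitting of $\MSpin$.
\item In Section~\ref{sec:euler} we construct $R_k$ and $\varphi$.
\item In Section~\ref{sec:margolis} we compute Margolis homology, which we use in Section~\ref{sec:splitting} to prove Theorem~\ref{thm:main}.
\item Section~\ref{sec:groups} gives generating functions for the $\Spin^k$ cobordism groups.
\item Theorems~\ref{thm:numbers} and~\ref{thm:twists} are proved in Sections~\ref{sec:numbers} and~\ref{sec:twists}.
\item Section~\ref{sec:applications} contains an application and the counterexample.
\end{itemize}

\section{Quick facts about $\MSpin^k$ and $\ko$-modules}\label{sec:facts}
Cohomology has coefficients in $\F$ unless stated otherwise. We write $\A$ for the Steenrod algebra and $\A_1$ for the subalgebra generated by $\Sq^1$ and $\Sq^2$.

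\subsection{$\Spin^k$ cobordism}
Let $\xi$ be a virtual bundle of rank zero over a space $B$. A \emph{$\xi$-twisted spin structure} on a manifold $M$ is a map $f:M\to B$ together with a spin structure on $TM\oplus f^*\xi$. By the Pontryagin--Thom construction, the resulting cobordism groups are $\pi_*(\MSpin\wedge B^\xi)$. If $\xi-\xi'$ is spin, then the Thom isomorphism gives $\ko\wedge B^\xi\simeq\ko\wedge B^{\xi'}$.

A $\Spin^k$ structure on $M$ amounts to an oriented bundle $V$ of rank $k$ and a spin structure on $TM\oplus V$ \cite{AM21}. Thus
\[\MSpin^k\simeq\MSpin\wedge X_k,\qquad X_k:=\BSO(k)^{V-k}=\Sigma^{-k}\MSO(k).\]

\begin{lem}\label{lem:odd}
The groups $\pi_d\MSpin^k$ are finitely generated and have no odd torsion.
\end{lem}
\begin{proof}
The groups $\pi_*\MSpin$ and $H_*(X_k;\Z)$ are finitely generated in each degree. After inverting 2, they are free and concentrated in even degrees \cite{Sto68}. The Atiyah--Hirzebruch spectral sequence therefore collapses after inverting 2.
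\end{proof}

\subsection{$\A_1$-modules}
All $\A_1$-modules are bounded below and of finite type. The \emph{Margolis homologies} of a module are its homologies with respect to $Q_0=\Sq^1$ and $Q_1=\Sq^3+\Sq^2\Sq^1$. They satisfy a K\"unneth formula, and short exact sequences induce long exact sequences. A \emph{Margolis equivalence} is a map inducing isomorphisms on both. A module is \emph{reduced} if it has no free summand.

Let $\sJ:=\Sigma^{-2}\A_1/\A_1\Sq^3$ be the joker, which has dimension 5. Let $\sE$ be the desuspension of the augmentation ideal of $\A_1$, which has dimension 7. (This is the elephant of \cite{BM23}.) We use three standard facts. The first two are summarized in \cite[\S2]{Bru14}.
\begin{enumerate}[({A}1)]
\item Free modules are injective. Every module is the sum of a free module and a reduced module, and the latter is unique up to isomorphism \cite[Proposition 13.13]{Mar83}. Two modules are \emph{stably isomorphic}, written $\sim$, if their reduced parts are isomorphic.
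\item A Margolis equivalence induces an isomorphism between reduced parts; see \cite{AM71} and \cite[Proposition 14.11]{Mar83}.
\item A finite module is stably invertible under $\otimes$ if and only if both Margolis homologies are one-dimensional. Every such module is stably isomorphic to $\Sigma^i\sE^{\otimes s}\otimes\sJ^{\otimes c}$ for some $i,s\in\Z$ and $c\in\{0,1\}$, and $\sJ\otimes\sJ\sim\F$ \cite[\S3]{AP76}.
\end{enumerate}
The \emph{type} of an invertible module is the pair of degrees of its $Q_0$- and $Q_1$-homology. The module in (A3) has type $(i,i+2s)$, and its dimension is $\pm5^c$ modulo 8. Hence \emph{a finite invertible module is stably determined by its type and by its dimension modulo 8, up to sign}.

\subsection{$\ko$-modules}\label{sec:modules}
By a \emph{$\ko$-module} we mean a 2-local one that is bounded below and of finite type. For such an $M$, let $h^*M:=[M,\Sigma^*H]_\ko$. This is a module over $h^*H=\A_1$, and we have
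\[h^*(\ko\wedge X)=H^*X,\qquad h^*(M\wedge_\ko N)=h^*M\otimes h^*N,\qquad H^*M=\A\otimes_{\A_1}h^*M;\]
see \cite{BL01} for this relative theory. A map inducing an isomorphism on $h^*$ is an equivalence, and $M$ has a cell structure with one $\ko$-cell for each basis element of $h^*M$. We call $M$ reduced, or a map a Margolis equivalence, if this holds after applying $h^*$. If $h^*N$ is finite, then the Adams spectral sequence of $DN\wedge_\ko M$ takes the form
\begin{equation}\label{eq:ass}
\Ext^{s,t}_{\A_1}(h^*M,h^*N)\Longrightarrow[\Sigma^{t-s}N,M]_\ko\otimes\Z_2.
\end{equation}

We have $h^*H\Z=\A_1/\A_1\Sq^1$ and
\[\sJ_n:=h^*\ko[n]=\begin{cases}\Sigma^{4n}\F&n\text{ even},\\ \Sigma^{4n}\sJ&n\text{ odd}.\end{cases}\]
By (A3), $\sJ_i\otimes\sJ_j\sim\sJ_{i+j}$ and $h^*\ksp[n]\sim\sJ\otimes\sJ_n$. The familiar Adams charts of $\ko$ and $\ko\langle2\rangle$ show that
\begin{equation}\label{eq:stems}
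\Ext^{s,t}_{\A_1}(\sJ_n,\F)=0\quad\text{unless}\quad t-s\equiv0,1,2,4\pmod8.
\end{equation}

\begin{lem}\label{lem:reduced}
Let $M$ be a $\ko$-module.
\begin{enumerate}[(i)]
\item $M$ is the wedge of a reduced module $M_\red$ and suspensions of $H$.
\item A Margolis equivalence $M\to N$ induces an equivalence $M_\red\simeq N_\red$. In particular, $M_\red$ is unique.
\item Let $M'\to M\to M''$ be a cofiber sequence that is short exact on $h^*$. Then there is another such sequence $M'_\red\to M_1\to M''_\red$ with $(M_1)_\red\simeq M_\red$.
\end{enumerate}
\end{lem}
\begin{proof}
Maps $M\to\Sigma^jH$ correspond bijectively to $\A_1$-maps in cohomology by the definition of $h^*$. So do maps $\Sigma^jH\to M$, by \eqref{eq:ass} and the injectivity of $\A_1$. We can therefore realize both the inclusion of and the projection onto the free summand given by (A1). This proves (i). Part (ii) follows from (A2).

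In (iii), the connecting map $M''\to\Sigma M'$ is zero on $h^*$. Its components into or out of suspensions of $H$ are therefore null. Let $M_1$ be the fiber of the remaining component $M''_\red\to\Sigma M'_\red$.
\end{proof}

\begin{notn}
We write $M\sim N$ if $M_\red\simeq N_\red$. Since $H\wedge_\ko N$ is a wedge of suspensions of $H$, this relation is preserved by smash products.
\end{notn}

For reduced $M$, the \emph{Adams cover} $M^{(1)}$ is the fiber of the map from $M$ to a wedge of suspensions of $H$ that realizes a minimal free cover of $h^*M$. It is reduced, since a free summand of the kernel would split off the cover. Also $h^*M^{(1)}\sim\sE\otimes h^*M$. Iterating gives $M^{(s)}$. For example, $\ko^{(1)}=F$ and $\ko\langle2\rangle^{(1)}=\ko\langle4\rangle$.

The next lemma is a standard kind of realization argument; compare \cite[\S4]{Sto94}.

\begin{lem}\label{lem:rigid}
Let $\sL$ be a finite invertible $\A_1$-module, and let $(n_\alpha)$ be a family of integers with only finitely many below any given bound. Suppose that $M$ and $M_\alpha$ are $\ko$-modules with
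\[h^*M\sim\bigoplus_\alpha\sL\otimes\sJ_{n_\alpha}\qquad\text{and}\qquad h^*M_\alpha\sim\sL\otimes\sJ_{n_\alpha}.\]
Then $M_\red\simeq\bigvee_\alpha(M_\alpha)_\red$.
\end{lem}
\begin{proof}
We may assume that $M$ and each $M_\alpha$ are reduced. Then $h^*M_\alpha$ is finite and $h^*M\cong\bigoplus_\alpha h^*M_\alpha$. For $s>0$, the functor $\Ext^s$ depends only on stable classes and is unchanged by tensoring both variables with an invertible module. Hence
\[\Ext_{\A_1}^{s,t}(h^*M,h^*M_\alpha)\cong\prod_\gamma\Ext_{\A_1}^{s,t}(\sJ_{n_\gamma-n_\alpha},\F)\qquad(s>0).\]
This vanishes for $t-s=-1$ by \eqref{eq:stems}, so the projection $h^*M\to h^*M_\alpha$ is a permanent cycle in \eqref{eq:ass}. The finitely generated $\Z_{(2)}$-module $[M_\alpha,M]_\ko$ surjects onto the mod 2 reduction of its completion. Thus the projection is induced by a map $M_\alpha\to M$. The sum of these maps is an isomorphism on $h^*$.
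\end{proof}

In particular, $\ko[i]\wedge_\ko\ko[j]\sim\ko[i+j]$.

\section{Recollections on the splitting of $\MSpin$}\label{sec:abp}
For a partition $J=(j_1,\ldots,j_r)$, let $\pi^J\in\KO^0(\BSO)$ be the $\KO$-Pontryagin class, and let $p_J:=w_{2j_1}^2\cdots w_{2j_r}^2$. The following is \cite[Theorems 2.1 and 2.2]{ABP67}; see also \cite[Chapter XI]{Sto68}.

\begin{thm}[Anderson--Brown--Peterson]\label{thm:abp}
\leavevmode
\begin{enumerate}[(i)]
\item Each $\pi^J$ lifts to a map $\Sigma^\infty_+\BSO\to\ko[|J|]$ with the following effect on the bottom cohomology class $y$. If $|J|$ is even, then $y\mapsto p_J+Q_0Q_1\alpha_J$ for some class $\alpha_J$. If $|J|$ is odd, then $\Sq^2y\mapsto p_J$.
\item There is a $2$-local equivalence from $\MSpin$ to the wedge of $\bigvee_{I\in\Part_1}\ko[|I|]$ and suspensions of $H$. Its $I^\text{th}$ component lifts the product $\pi^I:\MSpin\to\KO$ of the Pontryagin class with the Atiyah--Bott--Shapiro orientation.
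\end{enumerate}
\end{thm}

The class $y$ (respectively $\Sq^2y$) spans both Margolis homologies of $\sJ_{|J|}$. Since $Q_0$ and $Q_1$ commute, part (i) says that this generator maps to the class of $p_J$ in both Margolis homologies of $H^*\BSO$.

\begin{notn}
Set $\K_m:=\bigvee_{J\in\Part^m}\ko[|J|]$. The lifts in Theorem~\ref{thm:abp}(i) assemble into a map $\Pi_m:\ko\wedge\BSO_+\to\K_m$.
\end{notn}

\begin{lem}\label{lem:transfer}
Let $T$ be a bounded below spectrum of finite type, and suppose that $\ko\wedge T\sim\bigvee_\alpha\ko[n_\alpha]\wedge_\ko M_\alpha$. Then $\MSpin\wedge T$ is $2$-locally the wedge of suspensions of $H$ and
\[\bigvee_{I\in\Part_1}\bigvee_\alpha(\ko[|I|+n_\alpha]\wedge_\ko M_\alpha)_\red.\]
\end{lem}
\begin{proof}
Smash the equivalence of Theorem~\ref{thm:abp}(ii) with $T$. The spectrum $H\wedge T$ is a wedge of suspensions of $H$, and
\[\ko[i]\wedge T=\ko[i]\wedge_\ko(\ko\wedge T)\sim\bigvee_\alpha\ko[i+n_\alpha]\wedge_\ko M_\alpha.\qedhere\]
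\end{proof}

\subsection{Proof strategy for splitting $\MSpin^k$}
By Lemma~\ref{lem:transfer}, it is enough to show that $\ko\wedge X_k\sim\K_m\wedge R_k$. We follow the method of \cite{ABP67,BM23} in three steps.
\begin{enumerate}[(i)]
\item Find a small submodule $\sR_k\subset H^*X_k$, and realize its inclusion by a map $\varphi:X_k\to\ko\wedge R_k$.
\item Show that the Margolis homology of $H^*X_k$ is freely generated by that of $\sR_k$ over the ring of Pontryagin classes.
\item Multiply $\varphi$ by the classes $\pi^J$ to obtain a Margolis equivalence.
\end{enumerate}

\section{Twisted Euler classes}\label{sec:euler}
Nothing in this section is localized. We have $H^*X_k=\F[w_2,\ldots,w_k]U$, where the Thom class $U$ has degree zero. Set $u_i:=w_iU$, so that $u_0=U$, $u_1=0$, and $u_i=0$ for $i>k$. The Wu formula gives
\begin{equation}\label{eq:wu}
Q_0w_i=(i+1)w_{i+1},\qquad Q_1w_i=(i+1)w_{i+3}+w_3w_i,\qquad Q_0U=0,\qquad Q_1U=w_3U.
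\end{equation}
It also gives $\Sq^2w_i=w_2w_i+\binom{i-1}2w_{i+2}$. Combining these with $\Sq^2U=w_2U$, we find
\begin{equation}\label{eq:R}
\Sq^1u_i=(i+1)u_{i+1},\qquad\Sq^2u_i=\binom{i-1}2u_{i+2},\qquad Q_1u_i=(i+1)u_{i+3}.
\end{equation}

\begin{defn}
Let $\sR_k\subset H^*X_k$ be the $\A_1$-submodule with basis $u_0,u_2,u_3,\ldots,u_k$.
\end{defn}

The module $\sR_k$ has dimension $k$. It is reduced, because it is at most one-dimensional in each degree while $\A_1$ is two-dimensional in degree 3. It is a truncation of the module called $\Sigma R$ in \cite{Bru14}.

We will realize $\sR_k$ using the Euler class of $V\otimes L$. This class is a basic tool in Crabb's $\Z/2$-homotopy theory \cite{Cra80}. Related maps from classifying spaces to the $\ko$-homology of stunted projective spaces occur in the study of geometric dimension \cite{DGM81}.

\begin{setup}\label{setup:euler}
Let $L$ be the tautological line bundle on $\RP^k$, and let $x=w_1(L)$. The Thom spectrum $T_k:=(\RP^k)^{-kL}$ has cohomology basis $x^{-k},\ldots,x^{-1},x^0$. Over $\BSO(k)\times\RP^k$, consider the rank zero virtual bundle
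\[\zeta:=V\otimes L+V-kL-k.\]
Modulo classes of degree at least 3, we have $w(V\otimes L)=(1+x)^k(1+w_2)$. Hence $w_1(\zeta)=w_2(\zeta)=0$. Choose a spin structure on $\zeta$. The zero section of $V\otimes L$, followed by the $\ko$-Thom class of $\zeta$, defines a map
\[\vartheta:X_k\wedge T_k\longrightarrow(\BSO(k)\times\RP^k)^\zeta\longrightarrow\ko.\]
The mod 2 Euler class of $V\otimes L$ is $\sum_iw_ix^{k-i}$, so the mod 2 reduction of $\vartheta$ is
\begin{equation}\label{eq:theta}
\theta=\sum_{i=0}^ku_i\otimes x^{-i}.
\end{equation}

Since $kL\cong T\RP^{k-1}\oplus1$ over $\RP^{k-1}$, the Pontryagin--Thom collapse of $\RP^{k-1}$ gives a map
\[s:S^{-1}\to(\RP^{k-1})^{-kL}\subset T_k\]
that is non-zero on $x^{-1}$. Let $C_k$ be the cofiber of $s$. Then $H^*C_k\subset H^*T_k$ is spanned by the $x^{-i}$ with $i\neq1$.
\end{setup}

\begin{defn}
Let $R_k$ be the Spanier--Whitehead dual of $C_k$.
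\end{defn}

The obstruction to extending $\vartheta$ over $X_k\wedge C_k$ lies in $\ko^1(X_k)$.

\begin{lem}\label{lem:ko1}
We have $\ko^1(X_k)=0$.
\end{lem}
\begin{proof}
As $X_k$ is connective, $\ko^1(X_k)$ injects into $\KO^1(X_k)=\widetilde{\KO}{}^{k+1}(\MSO(k))$. By the real form of the Atiyah--Segal completion theorem \cite[\S7]{AS69}, this group is a completion of $\widetilde{\KO}{}^{k+1}_{\SO(k)}(S^V)$, where $V$ now denotes the standard representation.

The kernel of $\Spin(k)\to\SO(k)$ is central and acts trivially on $S^V$. Decomposing equivariant bundles into its two eigenbundles exhibits $\widetilde{\KO}{}^{k+1}_{\SO(k)}(S^V)$ as a summand of $\widetilde{\KO}{}^{k+1}_{\Spin(k)}(S^V)$. The equivariant Thom isomorphism for spin representations \cite[\S6]{Ati68} identifies the latter group with $\KO^1_{\Spin(k)}(\mathrm{pt})$. This is a sum, indexed by the irreducible real representations, of copies of $\pi_{-1}\KO$, $\pi_{-1}\KU$, and $\pi_{-1}\KSp$. All three groups vanish.
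\end{proof}

\begin{prop}\label{prop:phi}
There is a map $\varphi:X_k\to\ko\wedge R_k$ whose induced $\A_1$-map $H^*R_k\to H^*X_k$ is an isomorphism onto $\sR_k$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ko1}, $\vartheta$ extends to a map $X_k\wedge C_k\to\ko$. Let $\varphi$ be its adjoint. The map $H^*(X_k\wedge C_k)\to H^*(X_k\wedge T_k)$ is injective, so the extension also reduces to $\theta$. By \eqref{eq:theta}, $\varphi$ sends the class dual to $x^{-i}$ to $u_i$.
\end{proof}

\section{Margolis homology of $H^*X_k$}\label{sec:margolis}
Write $\sB_m:=H^*\BSO(2m+1)$ and $\Lambda_m:=\F[w_2^2,w_4^2,\ldots,w_{2m}^2]$. The monomials $p_J$ with $J\in\Part^m$ form a basis of $\Lambda_m$.

\begin{lem}\label{lem:margolis}
Let $m=\lfloor k/2\rfloor$.
\begin{enumerate}[(i)]
\item The Margolis homologies of $\sR_k$ have the following bases.
\[\begin{array}{c|cc}&Q_0&Q_1\\\hline k=2m+1&u_0&u_{2m}\\k=2m&u_0,\ u_{2m}&u_{2m-2},\ u_{2m}\end{array}\]
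\item Both Margolis homologies of $\sB_m$ are $\Lambda_m$.
\item Each Margolis homology of $H^*X_k$ is the free $\Lambda_m$-module on the corresponding basis in (i).
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate from \eqref{eq:R}. If $k\leq2$, then $Q_0$ and $Q_1$ vanish on $H^*\BSO(k)$ and $H^*X_k$, and the other parts are clear. So assume $k\geq3$. We will use that $\F[y,z]$, with the derivation $y\mapsto z\mapsto0$, has homology $\F[y^2]$.

As a $Q_0$-complex, $H^*\BSO(k)$ is the tensor product of the algebras $\F[w_{2i},w_{2i+1}]$ for $3\leq2i+1\leq k$, with an extra factor $\F[w_k]$ when $k$ is even. Since $Q_0U=0$, this proves the claims about $Q_0$.

For $Q_1$, let $t_i:=Q_1w_{2i}=w_{2i+3}+w_3w_{2i}$ for $2\leq2i\leq k-3$. We may use $t_i$ in place of $w_{2i+3}$ as a polynomial generator. This gives a decomposition of $Q_1$-complexes
\[H^*\BSO(k)=S\otimes\bigotimes_{2\leq2i\leq k-3}\F[w_{2i},t_i],\qquad
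S=\begin{cases}\F[w_3,w_{2m}]&k=2m+1,\\ \F[w_3,w_{2m-2},w_{2m}]&k=2m.\end{cases}\]
The decomposition of $H^*X_k$ is the same, with $SU$ in place of $S$. By \eqref{eq:wu}, $Q_1$ acts on $U$ and on each generator of $S$ as multiplication by $w_3$. So if $\mu\in S$ is a product of $d$ generators, then
\[Q_1\mu=d\,w_3\mu\qquad\text{and}\qquad Q_1(\mu U)=(d+1)w_3\mu U.\]
The homology of $S$ therefore has a basis consisting of the monomials prime to $w_3$ with $d$ even. The homology of $SU$ has a basis consisting of the $\mu U$ with $\mu$ prime to $w_3$ and $d$ odd.

For $k=2m+1$, these homologies are $\F[w_{2m}^2]$ and $\F[w_{2m}^2]u_{2m}$. For $k=2m$, the homology of $SU$ is free over $\F[w_{2m-2}^2,w_{2m}^2]$ on $u_{2m-2}$ and $u_{2m}$. The K\"unneth formula completes the proof.
\end{proof}

\begin{cor}\label{cor:margolis}
The following are Margolis equivalences:
\begin{enumerate}[(i)]
\item the restriction $\Pi_m:\ko\wedge\BSO(2m+1)_+\to\K_m$;
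\item the multiplication map $\sB_m\otimes\sR_k\to H^*X_k$, where $m=\lfloor k/2\rfloor$ and $\sB_m$ acts through $\BSO(k)\to\BSO(2m+1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:abp}(i) and Lemma~\ref{lem:margolis}(ii). Part (ii) follows from Lemma~\ref{lem:margolis} and the K\"unneth formula.
\end{proof}

\section{Anderson--Brown--Peterson splitting of $\MSpin^k$}\label{sec:splitting}
For $J\in\Part^m$, use the Thom diagonal to form the product
\[\pi^J\varphi:X_k\longrightarrow\BSO(k)_+\wedge X_k\xrightarrow{\pi^J\wedge\varphi}\ko[|J|]\wedge\ko\wedge R_k\longrightarrow\ko[|J|]\wedge R_k.\]

\begin{prop}\label{prop:ko splitting}
The $\ko$-module map $\Phi:\ko\wedge X_k\to\K_m\wedge R_k$ with components $\pi^J\varphi$ is a Margolis equivalence.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:phi}, $h^*\Phi$ is the composite
\[h^*\K_m\otimes\sR_k\xrightarrow{\Pi_m^*\otimes1}\sB_m\otimes\sR_k\longrightarrow H^*X_k.\]
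Both maps are Margolis equivalences by Corollary~\ref{cor:margolis}.
\end{proof}

It remains to identify the summands. Let $p(M)$ denote the Poincar\'e series of $h^*M$.

\begin{prop}\label{prop:summands}
Let $M$ be any $\ko$-module with $h^*M\cong\sR_k$, and set $K:=(\ko[n]\wedge_\ko M)_\red$.
\begin{enumerate}[(i)]
\item If $k=2m+1$, then $K\simeq\ko[n]^{(m)}$ for $k\equiv\pm1\pmod8$, and $K\simeq\ksp[n]^{(m)}$ for $k\equiv\pm3\pmod8$.
\item If $k\equiv0\pmod4$, then $K\simeq K(k-1,n)\vee\Sigma^k\ko[n]$.
\item If $k=2$, then $K\simeq\Sigma^{4n}\ku$.
\item Write $k=4l+r$ with $1\leq r\leq4$. Then $K\langle4n+4l-2\rangle\simeq\Sigma^{4l}K(r,n)$. The homotopy of $K$ below degree $4n+4l-2$ consists of one copy of $\Z_{(2)}$ in each degree $4n+4j$ with $0\leq j<l$. Moreover,
\[p(K)=t^{4n}(1+t^2+t^3+t^5)\frac{1-t^{4l}}{1-t^4}+t^{4l}p(K(r,n)).\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Lemma~\ref{lem:margolis}, $\sR_k$ is invertible of type $(0,2m)$. Its dimension is $k$, so $\sR_k\sim\sE^{\otimes m}$ if $k\equiv\pm1\pmod8$, and $\sR_k\sim\sE^{\otimes m}\otimes\sJ$ otherwise. Thus $h^*K$ is stably isomorphic to the cohomology of the stated Adams cover. Now apply Lemma~\ref{lem:rigid} with a single summand.

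(ii) The $(k-1)$-skeleton of $M$ has cohomology $\sR_{k-1}$, so it is $K(k-1,0)$ by (i). Passing to an Adams cover introduces no new stems in $\Ext$. Hence \eqref{eq:stems} shows that $K(k-1,0)$ has no homotopy in degrees congruent to 3 modulo 4. The top cell of $M$ therefore splits off, giving $M\simeq K(k-1,0)\vee\Sigma^k\ko$. Smash this equivalence with $\ko[n]$.

(iii) The module $\sR_2$ is induced from the trivial module over the exterior algebra on $Q_0$ and $Q_1$. Over that algebra, $\sJ_n$ is the sum of $\Sigma^{4n}\F$ and a free module. Hence $h^*K\cong\Sigma^{4n}\sR_2$. It follows that $K$ has two cells, attached by $\eta$, so $K\simeq\Sigma^{4n}\ko\wedge C\eta\simeq\Sigma^{4n}\ku$.

(iv) We induct on $l$. If $l=0$, then (i)--(iii) show that $K\simeq K(r,n)$ and that this module is $(4n-2)$-connective.

Suppose $l\geq1$. By \eqref{eq:R}, the submodule generated by $u_0$ has basis $u_0,u_2,u_3,u_5$ and is isomorphic to $\A_1/\A_1\Sq^1$. The formulas \eqref{eq:R} are 4-periodic in $i$, so the quotient is $\Sigma^4\sR_{k-4}$. Since $M$ has one 0-cell and no 1-cell, we have $\pi_0M=\Z_{(2)}$. Postnikov truncation thus gives a cofiber sequence
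\[\Sigma^4M'\to M\to H\Z_{(2)}\]
that is short exact on $h^*$, with $h^*M'\cong\sR_{k-4}$.

Now smash with $\ko[n]$. The spectrum $\ko[n]\wedge_\ko H\Z$ is an $H\Z$-module. Its Bockstein homology is the $Q_0$-homology of $\sJ_n$, which is a single class in degree $4n$. It is therefore the wedge of $\Sigma^{4n}H\Z_{(2)}$ and suspensions of $H$. By Lemma~\ref{lem:reduced}(iii), there is a cofiber sequence
\[\Sigma^4K'\to M_1\to\Sigma^{4n}H\Z_{(2)},\qquad K':=(\ko[n]\wedge_\ko M')_\red,\]
which is short exact on $h^*$ and has $(M_1)_\red\simeq K$. By induction, $\Sigma^4K'$ is $(4n+2)$-connective, so it is $M_1\langle4n+2\rangle$. Any summand $\Sigma^jH$ of $M_1$ would have $j\geq4n+2$, and so would be a summand of the reduced module $\Sigma^4K'$. Hence $M_1$ is reduced and $M_1\simeq K$. All the claims now follow from those for $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
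Proposition~\ref{prop:ko splitting} and Lemma~\ref{lem:reduced} give $\ko\wedge X_k\sim\K_m\wedge R_k$. Lemma~\ref{lem:transfer} then gives the splitting, with $Z$ the set of projections to the Eilenberg--Mac Lane summands. Statements (i)--(iii) follow from Proposition~\ref{prop:summands} with $M=\ko\wedge R_k$.
\end{proof}

\section{Calculating $\Spin^k$ cobordism groups}\label{sec:groups}
Proposition~\ref{prop:summands}(iv) reduces every summand to one with $k\leq4$. Write $p(K(r,n))=t^{4n}q_{r,n}$. Let $t^{4n}\tau_{r,n}$ be the Poincar\'e series of the torsion in $\pi_*K(r,n)$, all of which has order 2. These series are as follows.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{cclll}
r&n&K(r,n)&q_{r,n}&\tau_{r,n}\\\hline
1&\text{even}&\Sigma^{4n}\ko&1&(t+t^2)/(1-t^8)\\
1&\text{odd}&\ko\langle4n-2\rangle&t^{-2}+t^{-1}+1+t+t^2&t^{-2}+(t^5+t^6)/(1-t^8)\\
2&\text{any}&\Sigma^{4n}\ku&1+t^2&0\\
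3&\text{even}&\Sigma^{4n}\ksp&1+t^2+t^3&(t^5+t^6)/(1-t^8)\\
3&\text{odd}&\Sigma^{4n}F&1+t+2t^2+t^3+t^4+t^5&(t+t^2)/(1-t^8)\\
4&\text{any}&K(3,n)\vee\Sigma^4K(1,n)&q_{3,n}+t^4q_{1,n}&\tau_{3,n}+t^4\tau_{1,n}
\end{array}\]
Let $c_m(n)$ be the number of pairs $(I,J)\in\Part_1\times\Part^m$ with $|I|+|J|=n$, so that
\[\sum_{n\geq0}c_m(n)t^n=\prod_{i\geq2}(1-t^i)^{-1}\prod_{j=1}^m(1-t^j)^{-1}.\]

\begin{cor}\label{cor:groups}
Write $k=4l+r$ with $1\leq r\leq4$. Let $\epsilon=1$ if $k$ is even and $\epsilon=0$ if $k$ is odd. The number of summands $\Sigma^dH$ in Theorem~\ref{thm:main} is the coefficient of $t^d$ in
\[Z_k(t)=\frac{\displaystyle\prod_{i\geq8,\ i\neq2^s\pm1}(1-t^i)^{-1}\prod_{i=2}^k(1-t^i)^{-1}-\sum_{n\geq0}c_m(n)\,p(K(k,n))}{(1+t)(1+t^2)(1+t^3)},\]
where $p(K(k,n))$ is given by Proposition~\ref{prop:summands}(iv). Moreover, $\pi_d\MSpin^k\cong\Z^{e_d}\oplus(\Z/2)^{f_d}$, where
\begin{align*}
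\sum_de_dt^d&=\frac{1+\epsilon t^k}{1-t^4}\sum_{n\geq0}c_m(n)t^{4n},&
\sum_df_dt^d&=Z_k(t)+\sum_{n\geq0}c_m(n)t^{4n+4l}\tau_{r,n}.
\end{align*}
\end{cor}
\begin{proof}
The Poincar\'e series of $H^*\MSpin$ is $\prod(1-t^i)^{-1}$ over all $i\geq4$ not of the form $2^s+1$. That of $H^*\ko=\A\otimes_{\A_1}\F$ is the same product over $i=4$, $i=6$, and $i=2^s-1\geq7$ \cite{ABP67}. Take Poincar\'e series of the cohomology of both sides of Theorem~\ref{thm:main}, and divide by the series of $H^*\ko$. Since $\A_1$ has series $(1+t)(1+t^2)(1+t^3)$, this gives the formula for $Z_k$.

The homotopy groups of the remaining summands are given by Proposition~\ref{prop:summands}(iv) and the table above. Lemma~\ref{lem:odd} shows that the 2-local groups determine the integral ones.
\end{proof}

Table~\ref{table:groups} lists the first values. In each row, the groups in degrees $0,1,2,3$ are $\Z,0,0,0$. The row $k=3$ agrees with the table in \cite{BM23}.

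\begin{table}[ht]
\caption{The pairs $(e_d,f_d)$ with $\pi_d\MSpin^k\cong\Z^{e_d}\oplus(\Z/2)^{f_d}$.}\label{table:groups}
\begin{tabular}{r|cccccccc}
$k\backslash d$&4&5&6&7&8&9&10&11\\\hline
3&(2,0)&(0,2)&(0,2)&(0,0)&(4,0)&(0,1)&(0,1)&(0,0)\\
4&(3,0)&(0,3)&(0,4)&(0,0)&(7,0)&(0,1)&(0,2)&(0,0)\\
5&(2,0)&(0,2)&(0,2)&(0,0)&(5,0)&(0,2)&(0,2)&(0,1)\\
6&(2,0)&(0,1)&(1,1)&(0,0)&(5,0)&(0,2)&(2,3)&(0,1)\\
7&(2,0)&(0,1)&(0,1)&(0,0)&(5,0)&(0,4)&(0,5)&(0,2)\\
8&(2,0)&(0,1)&(0,1)&(0,0)&(6,0)&(0,5)&(0,7)&(0,2)\\
9&(2,0)&(0,1)&(0,1)&(0,0)&(5,0)&(0,4)&(0,5)&(0,2)\\
10&(2,0)&(0,1)&(0,1)&(0,0)&(5,0)&(0,3)&(1,4)&(0,2)
\end{tabular}
\end{table}

\section{Characterizing $\Spin^k$ cobordism classes}\label{sec:numbers}
\begin{defn}
Let $M$ be a closed $\Spin^k$ manifold of dimension $d$. For $I\in\Part_1$ and $J\in\Part^m$, the \emph{characteristic number} $\pi^{I,J}(M)\in\KO_d(R_k)$ is the composite
\[S^d\xrightarrow{[M]}\MSpin\wedge X_k\xrightarrow{\pi^I\wedge\pi^J\varphi}\KO\wedge\KO\wedge R_k\longrightarrow\KO\wedge R_k.\]
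\end{defn}

Let $\beta\in\pi_8\ko$ be the Bott class. Inverting $\beta$ in Proposition~\ref{prop:summands} identifies the target of these numbers at 2:
\[\begin{array}{c|ccccc}k\bmod8&\pm1&\pm2&\pm3&4&0\\\hline\KO\wedge R_k&\KO&\KU&\KSp&\KSp\vee\KSp&\KO\vee\KO\end{array}\]
Inverting $\beta$ kills $H$, so Proposition~\ref{prop:ko splitting} shows that the classes $\pi^J\varphi$ define a 2-local equivalence
\begin{equation}\label{eq:periodic}
\KO\wedge X_k\simeq\bigvee_{J\in\Part^m}\KO\wedge R_k.
\end{equation}

\begin{lem}\label{lem:bott}
Multiplication by $\beta$ is injective on $\pi_*K(k,n)$.
\end{lem}
\begin{proof}
Rationally, $K(k,n)$ agrees with $\ko[n]\wedge R_k$, which is a sum of suspensions of $\ko_{\mathbb Q}$. So the kernel of $\beta$ consists of torsion. By Proposition~\ref{prop:summands}(iv), all torsion lies in the homotopy of the connective cover $\Sigma^{4l}K(r,n)$. This cover is a wedge of suspensions of $\ko$, $\ko\langle2\rangle$, $\ku$, $\ksp$, and $F$. The homotopy of each of these embeds in that of $\KO$, $\KU$, or $\KSp$, where $\beta$ is invertible.
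\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
The numbers are additive cobordism invariants. We must show that a class $\mu\in\pi_d(\MSpin\wedge X_k)$ is zero if all of its numbers vanish. By Lemma~\ref{lem:odd}, we may localize at 2.

Every class in $H^*(\MSpin\wedge X_k)$ is the Thom class times a polynomial in the Stiefel--Whitney classes of the two bundles. Hence $\mu$ maps to zero under every map to a suspension of $H$. By Theorem~\ref{thm:abp}(ii), it remains to consider the components $\mu_I\in\pi_d(\ko[|I|]\wedge X_k)$.

The $\ko$-module $\ko[|I|]\wedge X_k$ is a wedge of modules $K(k,n)$ and suspensions of $H$, and the components of $\mu_I$ in the latter vanish. By Lemma~\ref{lem:bott}, $\mu_I$ is therefore zero as soon as it becomes zero after inverting $\beta$, that is, in $\KO_d(X_k)$. Under \eqref{eq:periodic}, the image of $\mu_I$ in $\KO_d(X_k)$ has components $\pi^{I,J}(\mu)=0$. Thus $\mu=0$.
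\end{proof}

\section{Splitting the remaining twists}\label{sec:twists}
Let $B=\BSO(k)$ or $\BO(k)$, and let $x=w_1(L)$. The bundle \eqref{eq:twist} has $w_1=bx$ and $w_2=aw_2(W)+\binom b2x^2$. These pairs exhaust $H^1B\times H^2B$, and two virtual bundles with the same $w_1$ and $w_2$ differ by a spin bundle. So we may take $\xi$ to be \eqref{eq:twist}. By Lemma~\ref{lem:transfer}, Theorem~\ref{thm:twists} reduces to the assertion
\begin{equation}\label{eq:goal}
\ko\wedge B^\xi\sim(\K_m\wedge_\ko N)\vee(\K_{m-1}\wedge_\ko N').
\end{equation}
The substantial case is $B=\BO(2m)$ with $a=1$, which we treat first.

\subsection{The twists with $a=1$ over $\BO(2m)$}
Fix $m\geq1$, and write $\kappa:=2m+1$ and $\sR:=\sR_\kappa$. Let $\sP_b:=x^b\F[x]$ be the cohomology of $(\RP^\infty)^{bL}$. We have $Q_0x^j=jx^{j+1}$ and $Q_1x^j=jx^{j+3}$, so the Margolis homologies of $\sP_b$ have the following bases.
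\begin{equation}\label{eq:P}
\begin{array}{c|cc}&Q_0&Q_1\\\hline b\text{ even}&x^b&x^b,\ x^{b+2}\\b\text{ odd}&\text{none}&x^{b+1}\end{array}
\end{equation}

The construction of $\vartheta$ in Setup~\ref{setup:euler} also works over $\RP^\infty$. So the class $\theta=\sum_iu_i\otimes x^{-i}\in\sR\otimes\sP_{-\kappa}$ is the reduction of a $\ko$-cohomology class, and it is annihilated by $\Sq^1$ and $\Sq^2$. By the Cartan formula, multiplication by $\theta$ is $\A_1$-linear. Define $\sN_b$ by the short exact sequence
\begin{equation}\label{eq:N}
0\to\sP_{b+\kappa}\xrightarrow{\ \theta\ }\sR\otimes\sP_b\to\sN_b\to0.
\end{equation}

\begin{lem}\label{lem:Nb}
For $0\leq b\leq3$, we have $\Sigma^{-b}\sN_b\sim h^*N_b$, where $N_b$ is defined in \eqref{eq:Nb}.
\end{lem}
\begin{proof}
We first compute Margolis homology. By Lemma~\ref{lem:margolis}(i), the homologies of $\sR\otimes\sP_b$ are obtained from \eqref{eq:P} by tensoring with $u_0$ for $Q_0$ and with $u_{2m}$ for $Q_1$. No $Q_1$-boundary involves a monomial $u_{2m}\otimes x^j$ with $j\leq b+2$, whereas $\theta x^{2m+j}$ does involve $u_{2m}\otimes x^j$. We use this in the long exact sequences of \eqref{eq:N}.

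If $b$ is even, then $\sP_{b+\kappa}$ is $Q_0$-acyclic, and its $Q_1$-homology class $x^{2m+b+2}$ maps to the class of $u_{2m}\otimes x^{b+2}$. The $Q_0$- and $Q_1$-homologies of $\sN_b$ are therefore spanned by $u_0\otimes x^b$ and $u_{2m}\otimes x^b$, respectively.

If $b$ is odd, then $\sR\otimes\sP_b$ is $Q_0$-acyclic. The $Q_0$-homology class $x^{2m+b+1}$ thus contributes one class of degree $2m+b$ to the $Q_0$-homology of $\sN_b$. In $Q_1$-homology, $x^{2m+b+1}$ maps to the generator $u_{2m}\otimes x^{b+1}$. The remaining class $x^{2m+b+3}$ contributes one class of degree $2m+b$ to the $Q_1$-homology of $\sN_b$.

Next, we show that each $\sN_b$ is stably finite. The computation above shows that $\sR=\sR\otimes x^0\to\sN_0$ is a Margolis equivalence, so $\sN_0\sim\sR$. The snake lemma applied to the inclusions $\sP_{j+1}\subset\sP_j$ gives exact sequences
\[0\to\sN_{b+1}\to\sN_b\to\Sigma^b(\sR/\langle u_\kappa\rangle)\to0,\]
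whose last term has dimension $2m$. Suppose that $\sN_b$ is the sum of a finite module and a free module. All but finitely many free summands map to zero for degree reasons, so $\sN_{b+1}$ has the same form. The dimension of the finite part changes by $-2m$ modulo 8.

By induction and (A3), the reduced part of $\Sigma^{-b}\sN_b$ is a finite invertible module with the following invariants.
\[\begin{array}{c|cccc}b&0&1&2&3\\\hline\text{type}&(0,2m)&(2m,2m)&(0,2m)&(2m,2m)\\\text{dimension mod }8&2m+1&1&-(2m-1)&1-4m\end{array}\]
These are also the invariants of $\sR_{2m+1}$, $\Sigma^{2m}\F$, $\sE\otimes\sR_{2m-1}$, and $\Sigma^{-2m}\sJ_m$, respectively.
\end{proof}

\begin{prop}\label{prop:even}
If $B=\BO(2m)$ and $a=1$, then $\ko\wedge B^\xi\sim\K_m\wedge_\ko N_b$.
\end{prop}
\begin{proof}
The space $\BO(2m)$ is the projective bundle of $W$ over $\BSO(\kappa)$, and $L$ is the tautological line. Thus $H^*\BO(2m)=\sB_m[x]/(\sum_iw_ix^{\kappa-i})$. By the Thom isomorphism, there is a short exact sequence of $\A_1$-modules
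\[0\to\sB_m\otimes\sP_{b+\kappa}\xrightarrow{\ \theta\ }H^*X_\kappa\otimes\sP_b\to\Sigma^bH^*B^\xi\to0.\]
The tensor product of $\sB_m$ with \eqref{eq:N} maps to this sequence. The map on the left is the identity, and the map in the middle is a Margolis equivalence by Corollary~\ref{cor:margolis}(ii). By the five lemma, $\sB_m\otimes\sN_b\to\Sigma^bH^*B^\xi$ is a Margolis equivalence. Corollary~\ref{cor:margolis}(i) and Lemma~\ref{lem:Nb} now give
\[H^*B^\xi\sim\bigoplus_{J\in\Part^m}h^*N_b\otimes\sJ_{|J|}.\]
Since $h^*N_b$ is finite and invertible, Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{The other rows of the table}
\begin{proof}[Proof of Theorem~\ref{thm:twists}]
We verify \eqref{eq:goal}. The first two rows of Table~\ref{table:twists} are Proposition~\ref{prop:ko splitting} and Corollary~\ref{cor:margolis}(i). The pair $(W,L)$ defines an equivalence $\BO(2m+1)\simeq\BSO(2m+1)\times\RP^\infty$, so the two rows for $\BO(2m+1)$ follow by smashing with $P_b$. The sixth row is Proposition~\ref{prop:even}.

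It remains to treat $k=2m$ and $a=0$. Let $B'$ be the sphere bundle of $V$ over $B$, so that $B'$ is $\BSO(2m-1)$ or $\BO(2m-1)$. There is a cofiber sequence
\[(B')^\xi\to B^\xi\to B^{\xi+V}.\]
It is short exact in cohomology, because $w_{2m}(V)$ is not a zero divisor. Let $P=S^0$ if $B=\BSO(2m)$, and let $P=P_b$ if $B=\BO(2m)$. The pair $(W,L)$ and the map $\Pi_{m-1}$ define a map
\[g:\ko\wedge B^\xi\to\ko\wedge\BSO_+\wedge P\to\K_{m-1}\wedge P.\]
We claim that the restriction of $g$ to $(B')^\xi$ is a Margolis equivalence. In the oriented case, this is Corollary~\ref{cor:margolis}(i).

In the unoriented case, write $B'=\BSO(2m-1)\times\RP^\infty$, and let $W'$ be the universal bundle on the first factor. By Corollary~\ref{cor:margolis}(i), the claim would hold if we used the Pontryagin classes of $W'$ instead of those of $W$. So it suffices to show that $w_{2j}(W)^2+w_{2j}(W')^2$ is a boundary in $H^*B'$ for both $Q_0$ and $Q_1$. Over $B'$ we have $W=(W'\otimes L)\oplus1\oplus L$. The class in question is therefore a sum of terms $w_i(W')^2x^{4j-2i}$ with $i<2j$, and both factors of each term are cycles. If $i$ is odd, then the first factor is a boundary, since the Margolis homology of $\sB_{m-1}$ lies in degrees divisible by 4. If $i$ is even, then $4j-2i\geq4$ and the second factor is a boundary. This proves the claim.

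By the five lemma, the map
\[\ko\wedge B^\xi\to(\ko\wedge B^{\xi+V})\vee(\K_{m-1}\wedge P)\]
is a Margolis equivalence. In the oriented case, $B^{\xi+V}=\Sigma^{2m}X_{2m}$. In the unoriented case, $V=W-L$, so $B^{\xi+V}$ is the $2m$-fold suspension of the Thom spectrum of the twist with parameters $(1,b-1)$. Propositions~\ref{prop:ko splitting} and~\ref{prop:even} finish the proof.
\end{proof}

Over $\BO(2m)$, the twists $V$ and $-V$ have $(a,b)=(1,3)$ and $(1,1)$, respectively. For these, the answer is especially simple.

\begin{cor}
Let $\mathrm{MO}(2m)=\BO(2m)^V$ and $\mathrm{MTO}(2m)=\BO(2m)^{-V}$. Then
\[\ko\wedge\mathrm{MO}(2m)\sim\bigvee_{J\in\Part^m}\ko[m+|J|]\qquad\text{and}\qquad\ko\wedge\mathrm{MTO}(2m)\sim\bigvee_{J\in\Part^m}\ko[|J|].\]
\end{cor}

\section{An application and a limitation}\label{sec:applications}
\subsection{A Conner--Floyd isomorphism}
Hopkins--Hovey \cite{HH92} proved that $\MSpin_*(T)\otimes_{\MSpin_*}\KO_*\cong\KO_*(T)$ for every spectrum $T$. Take $T=X_k\wedge Y$ and apply \eqref{eq:periodic}.

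\begin{cor}
For every spectrum $Y$, there is a natural $2$-local isomorphism
\[\MSpin^k_*(Y)\otimes_{\MSpin_*}\KO_*\cong\bigoplus_{J\in\Part^m}\KO_*(R_k\wedge Y).\]
\end{cor}

For $k=3$, the right side is a countable sum of copies of $\KSp_*(Y)$. This describes, at 2, the source of the Conner--Floyd surjection discussed in \cite[\S10]{BM23}.

\subsection{Other Lie groups}
Given a compact Lie group $G$ with a central involution, one can consider cobordism with structure group $\Spin\times_{\{\pm1\}}G$. Theorems~\ref{thm:main} and~\ref{thm:numbers} treat $G=\Spin(k)$. Neither holds for all connected $G$.

\begin{prop}\label{prop:fail}
Let $G=\mathrm{Sp}(1)\times\mathrm{PU}(4)$, with central involution $(-1,1)$. The cobordism spectrum of $\Spin\times_{\{\pm1\}}G$ is not $2$-locally a wedge of suspensions of summands occurring in Theorem~\ref{thm:twists}. Moreover, there is a non-zero cobordism class on which all characteristic numbers with values in $\pi_*\KO$, $\pi_*\KU$, $\pi_*\KSp$, or $\Z/2$ vanish.
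\end{prop}
\begin{proof}
The spectrum in question is $T=\MSpin^3\wedge\mathrm{BPU}(4)_+$. The space $\mathrm{BPU}(4)$ is simply connected with $H_2(\mathrm{BPU}(4);\Z)=\Z/4$. Since $\pi_1\MSpin^3=\pi_2\MSpin^3=0$, we have $\pi_2T=\Z/4$. Twice the generator is killed by every homomorphism to $\Z$ or $\Z/2$, which proves the second claim.

For the first claim, let $B$ and $\xi$ be as in Theorem~\ref{thm:twists}. By \eqref{eq:goal} and Table~\ref{table:twists}, the $Q_0$-homology of $H^*B^\xi$ lies in even degrees. The same holds for $H^*\MSpin$ \cite{ABP67}. The Bockstein spectral sequence of $\MSpin\wedge B^\xi$ therefore collapses at the second page. So the integral homology of any summand of $\MSpin\wedge B^\xi$ has no element of order 4. But $H_2(T;\Z)$ contains $\Z/4$.
\end{proof}

We do not know where the boundary lies.

\begin{ques}
For which compact connected Lie groups $G$ with a central involution is $\Spin\times_{\{\pm1\}}G$ cobordism determined by $K$-theory numbers and mod 2 characteristic numbers?
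\end{ques}

\end{document}
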